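\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Complex}{\mathbb C}
\newcommand{\Real}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\Veff}{V_{\rm eff}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle\,#1\,|\,#2\,\rangle}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Equivariant Szeg\H{o} kernel coefficients]
{On the equivariant Szeg\H{o} kernel coefficients:\\ a short proof and a correction}
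\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the expansion of the equivariant Szeg\H{o} kernel of a
compact strongly pseudoconvex CR manifold with a $G\times S^1$ action, together
with its first two coefficients. The proof rests on one identity for the
derivative of the phase along a geodesic of a $G$-orbit. It shows that the second
coefficient stated by Hsiao, Huang and Shao needs an additional term, which comes
from the second fundamental form of the orbit. An example on a lens space shows
that this term cannot be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

On a compact strongly pseudoconvex CR manifold with a transversal CR circle
action, the CR functions split into finite dimensional Fourier components. The
reproducing kernel $S_m$ of the $m$-th component is the CR counterpart of the
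Bergman kernel of the $m$-th power of a positive line bundle \cite{Z,Lu,BBS}.
Building on Boutet de Monvel--Sj\"ostrand \cite{BS}, Herrmann--Hsiao--Li
\cite{HHL17,HHL18} found its expansion for large $m$ and the first coefficients.

A second compact group $G$ cuts $S_m$ into isotypic pieces $S_{k,m}$, which
concentrate on the zero set of the moment map. Such kernels were expanded by
Paoletti \cite{P} and Ma--Zhang \cite{MZ} for line bundles, and by Hsiao--Huang
\cite{HH} and Huang--Shao \cite{HS} for CR manifolds.

Ma--Zhang computed the second coefficient of the invariant Bergman kernel from the
geometry of the reduction. Hsiao--Huang--Shao \cite[Theorem 1.4]{HHS} expressed
the first two coefficients of $S_{k,m}$ through the curvatures of the manifold and
of $G$. Recently Tiba \cite{T} solved the related problem for a Bergman kernel
integrated over a Lagrangian submanifold. Our aim is a shorter proof of the theorem
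of \cite{HHS}. That theorem is not correct exactly as stated, since its second
coefficient lacks a term. We prove it, under the same hypotheses, with this term
restored. All references to \cite{HHS} are to the arXiv version; we have not
compared it with the journal version.

Here is the setting. The manifold $X$ is compact, connected, orientable and
strongly pseudoconvex, of dimension $2n+1\geq3$. It carries a transversal CR $S^1$
action with generator $T$. We write $HX=\re T^{1,0}X$, with complex structure $J$,
and define the real $1$-form $\omega_0$ by $\omega_0|_{HX}=0$, $\omega_0(T)=-1$.
The metric $\ip{\cdot}{\cdot}$ is the Levi metric: $T^{1,0}X$, $T^{0,1}X$ and $T$
are mutually orthogonal, $\abs T=1$, and $\ip uv=-\frac1{2i}d\omega_0(u,\ol v)$ on
$T^{1,0}X$. Its volume form defines $L^2(X)$.

Let a connected compact Lie group $G$ of dimension $d\geq1$, with Lie algebra
$\mathfrak g$, act on $X$. The moment map $\mu:X\to\mathfrak g^*$ is given by
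$\langle\mu,\xi\rangle=\omega_0(\xi_X)$, where $\xi_X$ is the vector field
generated by $\xi\in\mathfrak g$.

\begin{ass}\label{a-main}
The action of $G$ preserves $\omega_0$ and $J$ and commutes with that of $S^1$.
Zero is a regular value of $\mu$, and the action of $G\times S^1$ is free on a
neighborhood of $\mu^{-1}(0)$.
\end{ass}

Fix an irreducible unitary representation of $G$, with character $\chi_k$ and
dimension $d_k$, and let $dg$ be the Haar probability measure. Let $S_m(x,y)$ be
the kernel of the orthogonal projection onto the CR functions $u$ with $Tu=imu$.
Let $S_{k,m}(x,y)$ be the kernel of the projection onto those which also satisfy
$u(x)=d_k\int_Gu(g\circ x)\ol\chi_k(g)\,dg$.

Fix $p\in\mu^{-1}(0)$. We identify $G$ with the orbit $Y=G\circ p$ by
$g\mapsto g\circ p$. Let $\Veff$, $S_Y$ and $\Delta_Y=\operatorname{div}
\operatorname{grad}$ be the volume, the scalar curvature and the Laplacian of $Y$.
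Rescaling this metric to volume one gives the metric on $G$ used in \cite{HHS},
whose scalar curvature and Laplacian are
\begin{equation}\label{e-scale}
S_G=\Veff^{2/d}S_Y,\qquad \Delta_{d\mu}=\Veff^{2/d}\Delta_Y.
\end{equation}
Let $R$ be the Tanaka--Webster scalar curvature of $-\omega_0$. The quotient by
$S^1$ of an invariant neighborhood of $\mu^{-1}(0)$ is a K\"ahler manifold $M$,
in which $Y$ embeds isometrically (see Section \ref{s-orbit}).

\begin{definition}\label{d-inv}
Let $\eps_1,\ldots,\eps_d$ be an orthonormal basis of $T_pY$ and put
$e_j=(\eps_j-iJ\eps_j)/\sqrt2$. With $R^M$ the curvature of $M$, the scalar
curvature in the direction of $G$ \cite[Definition 4.2]{HHS} is
\[
R_e=\sum_{j,l}\ip{R^M(\ol e_j,e_l)e_j}{e_l}.
\]
Let $A$ be the second fundamental form of $Y\subset M$ at $p$, and put
\[
H=\sum_jA(\eps_j,\eps_j),\qquad C(u,v,w)=\ip{A(u,v)}{Jw},\qquad
\tau=\sum_l\ip H{J\eps_l}\,\eps_l
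\]
for $u,v,w\in T_pY$. Finally, with Hilbert--Schmidt norms, put
\begin{equation}\label{e-E}
E_k=\frac18\abs A^2-\frac1{12}\abs C^2-\frac18\abs\tau^2
-\frac{i}{2d_k}\,d\ol\chi_k(\tau).
\end{equation}
\end{definition}

\begin{theorem}\label{t-main}
Let Assumption \ref{a-main} hold, let $p\in\mu^{-1}(0)$, and let $U$ be a
sufficiently small open neighborhood of $p$.

{\rm(i)} On $U\times U$, as $m\to+\infty$,
\begin{equation}\label{e-exp}
\begin{gathered}
S_{k,m}(x,y)=e^{im\Psi(x,y)}b_k(x,y,m)+O(m^{-\infty}),\\
b_k(x,y,m)\sim\sum_{j=0}^\infty m^{n-\frac d2-j}b_{j,k}(x,y)
\quad\text{in }S^{n-\frac d2}_{\rm loc}(1;U\times U),
\end{gathered}
\end{equation}
where $\Psi$ and the $b_{j,k}$ are smooth and $\im\Psi\geq0$. For
$x\in U\cap\mu^{-1}(0)$ we have $d_x\Psi(x,x)=-d_y\Psi(x,x)=-\omega_0(x)$. The phase
$\Psi(x,y)$ vanishes exactly when $x,y\in\mu^{-1}(0)$ and $x=y$ modulo $G$.

{\rm(ii)} With all quantities on the right taken at $p$,
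\begin{align}
b_{0,k}(p,p)&=\frac12\,\pi^{\frac d2-n-1}2^{\frac d2}\,\frac{d_k^2}{\Veff},
\label{e-b0}\\
\frac{b_{1,k}(p,p)}{b_{0,k}(p,p)}&=\frac R2
+\frac{\Delta_{d\mu}\ol\chi_k}{2d_k\Veff^{2/d}}
-\frac1{16}\Bigl(2\Veff^{-2/d}S_G-R_e\Bigr)+E_k.\label{e-b1}
\end{align}
\end{theorem}

The statement differs from \cite[Theorem 1.4]{HHS} in two respects. First, the
formula given there is \eqref{e-b1} without $E_k$. It therefore holds precisely
when $E_k=0$, for instance when the orbit is totally geodesic, and it fails in
Example \ref{ex-lens}. Second, the words ``modulo $G$'' are absent there. Remark
\ref{r-zero} shows that they are needed.

As in \cite{P,HH,HHS}, we average $S_m$ over $G$ and apply stationary phase. The
only analytic results we quote are the expansion of $S_m$, which involves no group
$G$, and the stationary phase theorem. The main task is to find the Taylor
polynomial of degree four of the phase on the orbit. In \cite{HHS} this is done by
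differentiating the potential four times in coordinates adapted to the action. In
\cite{T} it is done by constructing holomorphic coordinates and an almost
holomorphic frame adapted to the Lagrangian, and computing the second order jet of
the metric in them. We adapt nothing to the orbit and restrict the phase to a single
geodesic. Because this curve is tangent to $HX$ and has constant speed, the
polynomial comes out of a one-variable calculation (Lemma \ref{l-phase}), for all
$d$ and $n$ and already in invariant form. The last step, by Gaussian moments in
normal coordinates and the Gauss equation, is the same as in \cite{T}.

\section{Preliminaries}

\subsection{Notations}

A family of smooth functions is $O(m^{-\infty})$ if all its derivatives decay
faster than every power of $m$, locally uniformly. It lies in $S^r_{\rm loc}(1)$ if
all its derivatives are $O(m^r)$, locally uniformly. We write
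$b\sim\sum m^{r-j}b_j$ if $b-\sum_{j<N}m^{r-j}b_j\in S^{r-N}_{\rm loc}(1)$ for every
$N$. For $u,v\in\Complex^n$ we put $u\cdot v=\sum u_jv_j$. On $M$ we put
\[
\Rm(u,v,w,w')=\ip{R^M(u,v)w}{w'},\qquad K(u)=\Rm(u,Ju,Ju,u)
\]
for real vectors, where $R^M(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$.

\subsection{Canonical coordinates}

By \cite{BRT}, there are coordinates $(z,\theta)$ centered at $p$ and a real
function $\varphi(z)$ such that $T=\pr_\theta$ and the fields
$\pr_{z_j}+i\varphi_{z_j}\pr_\theta$ span $T^{1,0}X$. Then
\begin{equation}\label{e-form}
-\omega_0=d\theta-i\pr\varphi+i\ol\pr\varphi ,
\end{equation}
and the CR functions with $Tu=imu$ are locally $e^{im\theta-m\varphi}h(z)$ with $h$
holomorphic. The $z_j$ are holomorphic coordinates on $M$. If a real tangent vector
$u$ of $M$ is identified with $dz(u)\in\Complex^n$, then $J=i$ and the squared
length of $u$ is $2\sum\varphi_{z_j\ol z_l}u_j\ol u_l$.

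We may change $z$ holomorphically, and replace $(\varphi,\theta)$ by
$(\varphi-\re h,\theta+\im h)$ with $h$ holomorphic. So we may assume Bochner's
normal form \cite{B}:
\begin{equation}\label{e-bochner}
2\varphi(z)=\abs z^2+Q(z)+O(\abs z^5),\qquad Q=-\tfrac18K.
\end{equation}
Here $K$ is taken at $p$, and $Q$ is a real polynomial of bidegree $(2,2)$. The
Christoffel symbols of $M$ vanish at the origin.

\subsection{Geometry of the orbits}\label{s-orbit}

Since $\mu^{-1}(0)$ is $G$-invariant, $\omega_0$ vanishes on $TY$, and hence so
does $d\omega_0$. As $G\times S^1$ acts freely, $Y$ thus embeds isometrically in
$M$, and $\ip v{Jw}=0$ for vector fields $v,w$ tangent to $Y$. Differentiating this
identity along $u$ gives $C(u,v,w)=C(u,w,v)$. So $C$ is totally symmetric.

The K\"ahler symmetries give $R^M(\ol e_j,e_l)e_j=-R^M(e_j,\ol e_j)e_l$, and
$R^M(e_j,\ol e_j)=iR^M(\eps_j,J\eps_j)$. Therefore
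\begin{equation}\label{e-Re}
R_e=-\sum_{j,l}\Rm(\eps_j,J\eps_j,J\eps_l,\eps_l).
\end{equation}
We also recall the Gauss equation
\begin{equation}\label{e-gauss}
\sum_{j,l}\Rm(\eps_j,\eps_l,\eps_l,\eps_j)=S_Y-\abs H^2+\abs A^2.
\end{equation}

\subsection{Szeg\H{o} kernels}

Averaging against $d_k\ol\chi_k$ is an orthogonal projection of $L^2(X)$ which
commutes with $S_m$. Hence
\begin{equation}\label{e-avg}
S_{k,m}(x,y)=d_k\int_GS_m(g\circ x,y)\,\ol\chi_k(g)\,dg .
\end{equation}

\begin{theorem}[{\cite[Section 2]{HHL17}, \cite[Theorems 1.6 and 3.5]{HHL18}}]
\label{t-szego}
We have $S_m=O(m^{-\infty})$ on the set of pairs lying on different $S^1$-orbits.
If $S^1$ acts freely near $p$, then for $x=(z,\theta)$ and $y=(w,\theta')$ near
$p$,
\begin{gather*}
S_m(x,y)=e^{im\Phi(x,y)}a(z,w,m)+O(m^{-\infty}),\qquad
a\sim\sum_{j\geq0}m^{n-j}a_j(z,w),\\
\Phi(x,y)=\theta-\theta'+i\bigl(\varphi(z)+\varphi(w)-2\tilde\varphi(z,w)\bigr),\\
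a_0(z,z)=\frac1{2\pi^{n+1}},\qquad a_1(z,z)=\frac{R(z)}{4\pi^{n+1}}.
\end{gather*}
Here $\tilde\varphi$ is smooth, $\tilde\varphi(z,z)=\varphi(z)$, and
$\pr_{\ol z}\tilde\varphi$ and $\pr_w\tilde\varphi$ vanish to infinite order on
$z=w$.
\end{theorem}

In particular $\im\Phi\geq c\abs{z-w}^2$ for some $c>0$, and by \eqref{e-form}
\begin{equation}\label{e-Phi}
\Phi(x,y)=0\iff x=y,\qquad d_x\Phi(x,x)=-d_y\Phi(x,x)=-\omega_0(x).
\end{equation}

\section{Local expression for the equivariant kernel}

\subsection{The phase and the amplitude on an orbit}

Let $\exp_p$ be the Riemannian exponential map of $Y$. For small $\xi\in T_pY$ put
$\psi(\xi)=i\Phi(\exp_p\xi,p)$.

\begin{lemma}\label{l-phase}
We have $\psi(\xi)=-\frac12\abs\xi^2+\psi_3(\xi)+\psi_4(\xi)+O(\abs\xi^5)$, where
\[
\psi_3(\xi)=-\frac i6C(\xi,\xi,\xi),\qquad
\psi_4(\xi)=\frac1{24}\abs{A(\xi,\xi)}^2-\frac1{48}K(\xi)+iq(\xi),
\]
and $q$ is a real quartic form.
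\end{lemma}

\begin{proof}
Write $\exp_p(t\xi)=(z(t),\theta(t))$ with
$z(t)=t\xi+\frac12t^2\alpha+\frac16t^3\beta+O(t^4)$. The curve is a geodesic of $Y$
and the Christoffel symbols of $M$ vanish at the origin, so $\alpha=A(\xi,\xi)$.
By \eqref{e-bochner} we have $\tilde\varphi(z,0)=O(\abs z^5)$, whence
$\psi(t\xi)=i\theta-\varphi(z)+O(t^5)$.

The form \eqref{e-form} vanishes along the curve. This gives the identity
\begin{equation}\label{e-key}
\frac d{dt}\bigl(i\theta-\varphi(z)\bigr)=-2\sum_j\varphi_{z_j}(z)\,\dot z_j .
\end{equation}
By \eqref{e-bochner}, the right side is
$-\ol z\cdot\dot z-2t^3Q(\xi)+O(t^4)$, that is,
\[
-t\abs\xi^2-t^2\bigl(\ol\xi\cdot\alpha+\tfrac12\ol\alpha\cdot\xi\bigr)
-t^3\bigl(\tfrac12\ol\xi\cdot\beta+\tfrac16\ol\beta\cdot\xi
+\tfrac12\abs\alpha^2+2Q(\xi)\bigr)+O(t^4).
\]
The squared speed of the curve is $\ol{\dot z}\cdot\dot z+4t^2Q(\xi)+O(t^3)$. It
is constant, so
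\[
\re(\ol\xi\cdot\alpha)=0,\qquad \re(\ol\xi\cdot\beta)=-\abs\alpha^2-4Q(\xi).
\]
Thus the coefficient of $t^2$ in \eqref{e-key} is
$-\frac i2\im(\ol\xi\cdot\alpha)=-\frac i2\ip\alpha{J\xi}$, and the coefficient of
$t^3$ has real part $\frac16\abs\alpha^2+\frac23Q(\xi)$. Integrating in $t$ and
using $Q=-K/8$ gives the Taylor polynomial of the smooth function $\psi$.
\end{proof}

The amplitude is handled by the following standard observation.

\begin{lemma}\label{l-amp}
The function $a_0-\frac1{2\pi^{n+1}}$ vanishes to infinite order at the origin.
\end{lemma}

\begin{proof}
Writing $S_m$ in an orthonormal basis, we get
$e^{-im\Phi}S_m=e^{-2m\tilde\varphi}\sum_jh_j(z)\ol{h_j(w)}$ with $h_j$
holomorphic. The Taylor series of this function at the origin involves only $z$ and
$\ol w$. Each of its coefficients differs from that of $a$ by $O(m^{-\infty})$,
because the derivatives of $e^{-im\Phi}$ at the origin are polynomials in $m$. So
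the Taylor series of $a_0$ also involves only $z$ and $\ol w$. Such a series is
determined by its restriction to $w=z$, where $a_0$ is constant.
\end{proof}

\subsection{The expansion}

We use stationary phase with parameters in the following form.

\begin{theorem}[{\cite[Section 2]{MS}, \cite[Lemma 7.7.8 and Theorem 7.7.12]{Ho}}]
\label{t-sp}
Let $F(t,v)$ be smooth near $0\in\Real^d\times\Real^r$, with $\im F\geq0$,
$F(0)=0$, $F'_t(0)=0$ and $\det F''_{tt}(0)\neq0$. Let $I$ be the ideal generated by
the functions $\pr F/\pr t_j$. Near $0$ there are smooth functions
$\Psi(v)\in\Complex$ and $t^*(v)\in\Complex^d$, vanishing at $0$, and a constant
$c>0$ such that
\[
I=(t_1-t_1^*,\ldots,t_d-t_d^*),\qquad F-\Psi\in I^2,\qquad
\im\Psi\geq c\abs{\im t^*}^2 .
\]
For every smooth $u(t,v)$ supported in a small fixed neighborhood of $t=0$, there
are smooth $u_j(v)$ such that for all $N$, uniformly for $v$ near $0$,
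\[
\int e^{imF}u\,dt=e^{im\Psi}\sum_{j<N}m^{-\frac d2-j}u_j+O(m^{-\frac d2-N}).
\]
\end{theorem}

Note that $t$ is a real critical point of $F(\cdot,v)$ exactly when $t=t^*(v)$. At
such a point $\Psi=F$ and $d\Psi=d_vF$.

\begin{proof}[Proof of Theorem \ref{t-main}\,{\rm(i)}]
Put $F(g;x,y)=\Phi(g\circ x,y)$, and use $\exp_p$ as a chart of $G\cong Y$ at the
identity. Then $F(\cdot\,;p,p)=-i\psi$, so Theorem \ref{t-sp} applies by Lemma
\ref{l-phase}. Let $\Psi$ and $t^*$ be the functions it provides.

Choose a cutoff $\sigma$ on $G$ with small support, equal to $1$ near the identity.
Since $G\times S^1$ acts freely at $p$, we may shrink $U$ so that $g\circ\ol U$ is
disjoint from $S^1\circ\ol U$ for all $g\in\operatorname{supp}(1-\sigma)$. By
\eqref{e-avg} and Theorem \ref{t-szego}, on $U\times U$,
\begin{equation}\label{e-loc}
S_{k,m}(x,y)=d_k\int_Ge^{imF(g;x,y)}a(g\circ x,y,m)\,\ol\chi_k(g)\sigma(g)\,dg
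+O(m^{-\infty}).
\end{equation}
Apply Theorem \ref{t-sp} to each term $a_j$ and take an asymptotic sum. This gives
\eqref{e-exp} with a remainder that decays rapidly in the supremum norm. Every
derivative of the remainder is bounded by a power of $m$, so by interpolation the
remainder is $O(m^{-\infty})$.

By \eqref{e-Phi}, $F(g;x,y)=0$ means $g\circ x=y$. At such a $g$, the derivative of
$s\mapsto F(e^{s\xi}g;x,y)$ at $s=0$ is $-\langle\mu(y),\xi\rangle$. So $g$ is both
a zero and a critical point of $F(\cdot\,;x,y)$ if and only if
$g\circ x=y\in\mu^{-1}(0)$.

If $\Psi(x,y)=0$, then $t^*(x,y)$ is real, and it is such a point $g$. Conversely,
suppose that $x,y\in U$ and $g\circ x=y\in\mu^{-1}(0)$. Then $\sigma(g)=1$ by the
choice of $U$, so $g$ is a critical point in the chart, and $\Psi(x,y)=F(g;x,y)=0$.
If $x=y$, then $g$ is the identity, and $d\Psi(x,x)=d\Phi(x,x)$ is given by
\eqref{e-Phi}.
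\end{proof}

\section{Global expression for the coefficients}

\subsection{The first two coefficients}

\begin{proof}[Proof of Theorem \ref{t-main}\,{\rm(ii)}]
Take $x=y=p$ in \eqref{e-loc}, and recall that $\Psi(p,p)=0$. Put
$f=\ol\chi_k/d_k$. The Haar measure is the Riemannian measure of $Y$ divided by
$\Veff$. In the chart $\exp_p$, Theorem \ref{t-szego} and Lemma \ref{l-amp} give
\begin{align*}
a&=\frac{m^n}{2\pi^{n+1}}\Bigl(1+\frac R{2m}
+O\bigl(\abs\xi^3+m^{-1}\abs\xi+m^{-2}\bigr)\Bigr),\\
f\sigma\,dg&=\frac1{\Veff}\Bigl(1+df(\xi)+\tfrac12\nabla^2f(\xi,\xi)
-\tfrac16\Ric_Y(\xi,\xi)+O(\abs\xi^3)\Bigr)d\xi .
\end{align*}
We may assume that $\abs{\psi(\xi)+\frac12\abs\xi^2}\leq\frac14\abs\xi^2$ on the
support of $\sigma$. Substitute $\xi=\zeta/\sqrt m$. By Lemma \ref{l-phase} and
Taylor's formula, the integrand becomes, up to a factor independent of $\zeta$,
\[
e^{-\abs\zeta^2/2}\bigl(1+m^{-1/2}P_1(\zeta)+m^{-1}P_2(\zeta)\bigr)
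+O\bigl(m^{-3/2}e^{-\abs\zeta^2/8}\bigr),
\]
where $P_1=df+\psi_3$ is odd and
\[
P_2=\tfrac12R+\tfrac12\nabla^2f-\tfrac16\Ric_Y+\psi_4+\psi_3\,df+\tfrac12\psi_3^2 .
\]
Let $\E$ denote the mean for the standard Gaussian measure on $T_pY$. Then
\[
S_{k,m}(p,p)=\frac{d_k^2}{\Veff}\,\frac{m^n}{2\pi^{n+1}}
\Bigl(\frac{2\pi}m\Bigr)^{\frac d2}\Bigl(1+\frac{\E P_2}m+O(m^{-3/2})\Bigr).
\]
This proves \eqref{e-b0} and shows that $b_{1,k}/b_{0,k}=\E P_2$ at $(p,p)$.

The Gaussian mean of a multilinear form evaluated at $(\zeta,\ldots,\zeta)$ is the
sum of its traces over all pairings of the arguments. Thus $\E\nabla^2f=\Delta_Yf$
and $\E\Ric_Y=S_Y$. Since $A$ and $C$ are symmetric,
\begin{gather*}
\E\abs{A(\zeta,\zeta)}^2=\abs H^2+2\abs A^2,\qquad
\E\bigl[C(\zeta,\zeta,\zeta)\,df(\zeta)\bigr]=3\,df(\tau),\\
\E\,C(\zeta,\zeta,\zeta)^2=9\abs\tau^2+6\abs C^2 .
\end{gather*}
Of the three pairings in $K(\zeta)=\Rm(\zeta,J\zeta,J\zeta,\zeta)$, one gives
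$-R_e$ by \eqref{e-Re}. By $J$-invariance, each of the other two gives
$\sum_{j,l}\Rm(\eps_j,J\eps_l,J\eps_l,\eps_j)$. The first Bianchi identity yields
\[
\Rm(u,Jv,Jv,u)=\Rm(u,Ju,Jv,v)-\Rm(u,v,v,u).
\]
Hence, by \eqref{e-Re} and \eqref{e-gauss},
\[
\E K=-3R_e-2\bigl(S_Y-\abs H^2+\abs A^2\bigr).
\]
When these means are inserted in $\E P_2$, the terms $\abs H^2$ cancel and we get
\begin{align*}
\E P_2={}&\tfrac12R+\tfrac12\Delta_Yf-\tfrac18S_Y+\tfrac1{16}R_e\\
&+\tfrac18\abs A^2-\tfrac1{12}\abs C^2-\tfrac18\abs\tau^2-\tfrac i2\,df(\tau)
+i\,\E q .
\end{align*}
It remains to see that $\E q=0$. The form $q$ does not depend on the
representation, so we may take the trivial one, for which $f=1$. Then $i\,\E q$ is
the only imaginary term, while $S_{k,m}(p,p)$ is real. So $\E q=0$, and
\eqref{e-b1} follows from \eqref{e-scale}.
\end{proof}

\subsection{Comparison with earlier formulas}

The following example does not use Theorem \ref{t-main}.

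\begin{example}\label{ex-lens}
Take integers $0<r<N$, put $s=r/N$, and let $X=S^3/\mathbb Z_N$, where
$\mathbb Z_N$ acts on $S^3\subset\Complex^2$ by scalars. Let $e^{i\theta}\in S^1$
act as the scalar $e^{i\theta/N}$, and let $e^{it}\in G=S^1$ act by
\[
[z_0,z_1]\mapsto[e^{-ist}z_0,\,e^{i(1-s)t}z_1].
\]
Then $-\omega_0=N\im(\ol z\cdot dz)$ and $\mu=N(s-\abs{z_1}^2)$. The $S^1$ action is
free, and $G$ multiplies the coordinate $z_1/z_0$ of $X/S^1=\Complex\mathbb P^1$ by
$e^{it}$. So Assumption \ref{a-main} holds.

Let $\chi_k(e^{it})=e^{i\nu t}$. For large $m$, the range of $S_{k,m}$ is spanned by
the monomial $z_0^{Nm-j}z_1^j$ with $j=rm+\nu$. Hence, for $p\in\mu^{-1}(0)$,
\[
S_{k,m}(p,p)=\frac{Nm+1}{\operatorname{vol}X}\binom{Nm}{j}s^j(1-s)^{Nm-j}.
\]
Put $\rho=\sqrt{Ns(1-s)}$ and $\kappa=(1-2s)/\rho$. Stirling's formula gives
\begin{equation}\label{e-stirling}
\frac{b_{1,k}}{b_{0,k}}=\frac3{4N}-\frac{\nu^2}{2\rho^2}
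-\frac{\kappa^2}{12}-\frac{\nu\kappa}{2\rho}.
\end{equation}
For $N=4$ and $\nu=0$ this equals $\frac3{16}$ if $r=2$, and $\frac{23}{144}$ if
$r=1$. Without $E_k$, formula \eqref{e-b1} would give the same value in both cases.
Indeed, $S_G$ and $\Delta_{d\mu}\ol\chi_k$ vanish, and $R$ and $R_e$ are constants
independent of $r$. So the formula of \cite{HHS} fails, however the curvatures are
normalized.

With $E_k$ the two formulas agree. The quotient $X/S^1$ is a round sphere of
curvature $4/N$, so $R=2/N$ and $R_e=-4/N$. The orbit is a circle of length
$2\pi\rho$ and geodesic curvature $\kappa$. The last two terms of
\eqref{e-stirling} are exactly $E_k$.
\end{example}

\begin{remark}
The term $E_k$ is lost in \cite[Propositions 3.5 and 3.6]{HHS}. The first
proposition replaces $\Phi(\cdot,p)$ on the orbit by $i\varphi$. This omits the
coordinate $\theta$, which by Lemma \ref{l-phase} equals
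$-\frac16C(\xi,\xi,\xi)+O(\abs\xi^4)$. The second amounts to the assertion $A=0$.

If $d=n$, then $\abs C=\abs A$, $\tau=-JH$ and $R_e=-2R$, and $4R$ is the scalar
curvature of $M$. In this case the complex conjugate of \eqref{e-b1} agrees with
\cite[Theorem 2]{T}, whose divergence term vanishes on an orbit.
\end{remark}

\begin{remark}\label{r-zero}
No choice of phase in \eqref{e-exp} vanishes only on the diagonal. For $g$ near the
identity, Theorem \ref{t-main} shows that $m^{\frac d2-n}S_{k,m}(g\circ p,p)$ has a
nonzero limit. Suppose that \eqref{e-exp} also holds with a smooth phase $\Psi'$
such that $\im\Psi'\geq0$ and $\Psi'(p,p)=0$. Comparing consecutive values of $m$
gives $e^{i\Psi'(g\circ p,p)}=1$. By continuity, $\Psi'(g\circ p,p)=0$ for all $g$
near the identity.
\end{remark}

\end{document}
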